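\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Identifying a charged rotating Kaluza-Klein black hole\\ by gyroscope precession on a single circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the precession of a test gyroscope carried by a stationary observer around the rotating Kaluza-Klein black hole (RKKBH) with arbitrary electric and magnetic charges. We first compare it with the Kerr-Newman black hole (KNBH) of the same mass, angular momentum and total charge. Unless the two metrics coincide, the RKKBH has a strictly smaller prograde limit frequency, and its prograde precession-free orbit has a strictly larger specific angular momentum. These inequalities hold up to extremality. We then remove the assumption that any parameter is known. The readings of a gyroscope, a clock and an accelerometer on one equatorial circle of unknown radius decide between the two geometries. They also determine the mass, the angular momentum and the total charge, and for the RKKBH the magnitudes of both charges up to their exchange.

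\medskip\noindent{\bf Keywords:} Kaluza-Klein black hole, Kerr-Newman black hole, spin precession, gyroscope
\end{abstract}

\section{Introduction}

The precession of a gyroscope measures the local rotation of inertial frames, and its weak-field value has been confirmed in Earth orbit \cite{GPB}. In strong fields it has been proposed as a means of telling black holes from naked singularities, in the Kerr geometry \cite{Chak}, in its deformations \cite{Riz} and recently in the Kerr-Newman geometry \cite{CP}. A finer task is to separate two black holes that carry the same conserved charges but belong to different theories.

The Kerr-Newman black hole (KNBH) and the rotating Kaluza-Klein black hole (RKKBH) of Rasheed and Larsen \cite{Ras,Lar} form such a pair. Azreg-A\"{\i}nou, Jamil and Lin \cite{AJL} proposed two schemes for separating them. The first uses the radius at which the precession vanishes, and the second uses the extreme angular velocities allowed for timelike motion. Both were evaluated numerically for the rotation parameter $a=M/5$ and no magnetic charge. Both also presuppose that $a/M$ and $Q/M$ are known, and the first compares radial coordinates of different spacetimes.

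For the purely electric RKKBH, computed shadows are larger than those of the KNBH \cite{AE}, and light-ring frequencies have been compared numerically \cite{Jai}. Later work on the dyonic solution has addressed X-ray spectra \cite{Zhu}, shadows and quasiperiodic oscillations \cite{Gha,Mir}, and multipole moments \cite{BM}. Its null geodesics are separable \cite{KL}. Staelens et al.\ \cite{Sta} studied its photon rings and found their shape indistinguishable from that of Kerr. To our knowledge, neither a comparison valid for all parameters nor a local identification with all parameters unknown has been given.

We obtain both. Theorem~\ref{T1} turns the two schemes of \cite{AJL} into strict inequalities between invariants. In the prograde direction they hold for every spin, charge and ratio of magnetic to electric charge. In the retrograde direction the sign depends on that ratio. Theorem~\ref{T2} gives an exact test which needs no knowledge of the mass, spin, charges or orbital radius. Theorem~\ref{T3} shows that measurements on one circle determine all these quantities. By contrast, the reconstruction of multipole moments from orbital frequencies \cite{Ryan} uses a family of orbits extending to infinity.

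The paper is organized as follows. Sec.~2 writes both metrics in a common form. Sec.~3 derives a separated expression for the precession vector, and Sec.~4 uses it to locate the orbits without precession. Sec.~5 contains the three theorems, and Sec.~6 discusses their scope. An inequality needed in Sec.~5 is proved in the Appendix.

\section{Rotating Kaluza-Klein black hole}

The five-dimensional solution is $(H_2/H_1)(\dd\psi+A)^2+\sqrt{H_1/H_2}\,\dd s^2$, where $A$ is the Kaluza-Klein gauge field \cite{Lar}. As in \cite{AJL}, the gyroscope moves in the four-dimensional Einstein-frame metric $\dd s^2$. The parameters obey $m>0$, $|a|\le m$ and $p,q\ge 2m$. Define
\begin{equation}
h=\frac{pq+4m^2}{2(p+q)},\qquad C=\frac hm,\qquad S=\sqrt{C^2-1}=\frac{\sqrt{(p^2-4m^2)(q^2-4m^2)}}{2m(p+q)},\qquad \delta=\frac{q-p}{2}\,S .
\end{equation}
The mass, angular momentum and charges are
\begin{equation}\label{charges}
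M=\frac{p+q}{4},\quad J=\frac{\sqrt{pq}}{2}\,Ca,\quad Q^2=\frac{q(q^2-4m^2)}{4(p+q)},\quad P^2=\frac{p(p^2-4m^2)}{4(p+q)},\quad e^2\equiv Q^2+P^2 .
\end{equation}
Thus $S=0$ exactly when $PQ=0$, and $p=q$ exactly when $P^2=Q^2$.

Let $r$ be the radial coordinate of \cite{Lar,AJL}, and set
\begin{equation}
y=r-m,\qquad Y=y+h,\qquad R=y+M,\qquad u=a\cos\theta .
\end{equation}
A prime denotes $\partial_y$. The metric reads
\begin{equation}\label{met}
\dd s^2=-\frac{H_3}{W}\dd t^2-\frac{2aL\sin^2\theta}{W}\dd t\,\dd\phi+\frac{L^2+\Delta T}{W}\sin^2\theta\,\dd\phi^2+W\Big(\frac{\dd y^2}{\Delta}+\dd\theta^2\Big),
\end{equation}
where $\Delta=y^2-m^2+a^2$, $H_3=y^2-m^2+u^2$ and
\begin{equation}\label{fun}
\begin{gathered}
H_1=H_3+p(Y-Su),\qquad H_2=H_3+q(Y+Su),\qquad W=\sqrt{H_1H_2},\\
L=\sqrt{pq}\,(Cy+m),\qquad T=H_3+4MY-pqS^2+2\delta u .
\end{gathered}
\end{equation}
In \cite{AJL}, $W$ is called $\rho^2$ and $aL\sin^2\theta$ is called $H_4$. We have simplified $g_{\phi\phi}$ by means of
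\begin{equation}\label{id}
W^2=L^2+H_3T,
\end{equation}
which follows from $Y^2-S^2u^2-(Cy+m)^2=-S^2H_3$.

The KNBH of total charge $e$ also has the form (\ref{met}) and obeys (\ref{id}). In that case $R$ is the Boyer-Lindquist radius and
\begin{equation}\label{KN}
m^2=M^2-e^2,\quad a=J/M,\quad L=2MR-e^2,\quad T=H_3+2L,\quad W=R^2+u^2,\quad \delta=0 .
\end{equation}
Extremal KNBHs are included.

\subsection*{Physical properties}

In both families the horizon lies at $y=k\equiv\sqrt{m^2-a^2}$. A subscript h denotes values there, and the horizon angular velocity is $\Omega_{\rm h}=a/L_{\rm h}$. By a \emph{circle} we mean a locus of fixed $y>k$ and $0<\theta<\pi$. From (\ref{id}),
\begin{equation}
\varrho^2\equiv g_{t\phi}^2-g_{tt}g_{\phi\phi}=\Delta\sin^2\theta .
\end{equation}
The exchange $p\leftrightarrow q$, combined with $\theta\to\pi-\theta$, leaves (\ref{met}) unchanged. The metric therefore cannot tell $P^2$ from $Q^2$. If $p=q$ and $aS=0$, then (\ref{fun}) reduces to (\ref{KN}), and the metric is Kerr or Reissner-Nordstr\"om. We call every other RKKBH \emph{proper}.

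We shall need one positivity property. The definition of $h$ gives $2m\le 2h\le\min(p,q)$. Since $(h-Su)^2-(m^2-u^2)=(mS-Cu)^2$, we have $h\mp Su\ge\sqrt{m^2-u^2}$, and hence $H_{1,2}\ge y^2+m^2-u^2>0$ outside the horizon. Inserting this in
\[
L^2+\Delta T=pq(Y^2-a^2S^2)+\Delta(H_1+H_2-H_3)
\]
we obtain
\begin{equation}\label{pos}
L^2/\Delta+T>a^2\sin^2\theta .
\end{equation}
For the KNBH, $L>L_{\rm h}=R_{\rm h}^2+a^2$ gives the stronger bound $T>a^2\sin^2\theta$.

\section{General formalism of spin precession}

Consider an observer on a circle who moves along $K=\partial_t+\Omega\partial_\phi$ with constant $\Omega$. We always take $\Omega>0$ and describe retrograde motion by $a<0$, that is, by $J<0$. The motion is timelike when $\Omega_1<\Omega<\Omega_2$, where
\begin{equation}
\Omega_{1,2}=\frac{aL\mp W\sqrt\Delta/\sin\theta}{L^2+\Delta T}.
\end{equation}
On the equator, $\Omega_2$ is continuous for $y\ge k$ and tends to $0^+$ at infinity. The limit frequency used in the second scheme of \cite{AJL} is
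\begin{equation}
\Omega_+=\max_{y\ge k}\Omega_2(y,\pi/2).
\end{equation}

The precession one-form is $*(\bar K\wedge\dd\bar K)/(2K^2)$, where $\bar K$ is the one-form of $K$. Equivalently, the spin rotates relative to a Lie-dragged orthonormal triad with the matrix $\dd\bar K(e_i,e_j)/(2|K|)$ \cite{Str,AJL}; see also \cite{IV}. Put
\begin{equation}
b=1/\Omega,\qquad \xi=b\,\partial_t+\partial_\phi,\qquad \eta=\ell\,\partial_t+\partial_\phi ,
\end{equation}
with $\ell$ constant. The metric (\ref{met}) gives
\begin{equation}\label{V}
g(\xi,\eta)=\frac{\varrho^2}{W}\,V,\qquad V=\frac{(L-ab)(L-a\ell)}{\Delta}+T-\frac{b\ell}{\sin^2\theta}.
\end{equation}
The value of $\ell$ for which $V=0$ on the circle is the observer's angular momentum per unit energy, which we call the specific angular momentum. The motion is timelike exactly when $V<0$ at $\ell=b$.

Choose $\ell$ so that $V=0$ on the circle. Take as triad the unit vectors $\vec e_r$, $\vec e_\theta$ and $\vec e_3=\eta/|\eta|$. The one-form $\bar\xi$ has only $t$ and $\phi$ components. Hence $\dd\bar\xi(e_r,e_\theta)=0$, and $\dd\bar\xi(v,\eta)=v[g(\xi,\eta)]$ for $v$ in the meridional plane. Using $|\xi||\eta|=\varrho|b-\ell|$ we find, up to an orientation sign,
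\begin{equation}\label{prec}
\vec\Omega_p=\frac{\vec e_3\times\nabla g(\xi,\eta)}{2|\xi||\eta|}
=\frac{\varrho}{2W^{3/2}|b-\ell|}\Big(\sqrt\Delta\,\partial_yV\,\vec e_\theta-\partial_\theta V\,\vec e_r\Big).
\end{equation}
The derivatives are taken at fixed $b$ and $\ell$.

The function $V$ separates. With $T_0=T|_{\theta=\pi/2}$,
\begin{equation}\label{sep}
V=\frac{U}{\Delta}+\Theta,\qquad U=(L-ab)(L-a\ell)+\Delta(T_0-b\ell),\qquad \Theta=u^2+2\delta u-b\ell\cot^2\theta .
\end{equation}
For $\ell=b$ this is the known separation of the null geodesic equation \cite{KL,Sta}. Since $U=y^4+4My^3+\cdots$, it is a monic quartic in $R$ with no cubic term. For the KNBH,
\begin{equation}\label{UKN}
U=R^4-(b\ell-a^2)R^2+(2MR-e^2)(b-a)(\ell-a).
\end{equation}

\section{Precession-free orbits of a test gyroscope}

We call a timelike stationary orbit \emph{precession-free} if $\vec\Omega_p=0$ on it. For earlier work on the vanishing and reversal of the precession see \cite{NV,Bini}. By (\ref{prec}), such an orbit solves $V=\partial_yV=\partial_\theta V=0$.

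Fix $\Omega>\max(0,\Omega_{\rm h})$, so that $ab<L_{\rm h}$, and consider the condition
\begin{equation}\label{H}
V(y,\theta;\ell)>0\quad\text{whenever}\quad 0\le\ell\le b\ \text{ and }\ b\ell\le a^2\sin^4\theta .
\end{equation}
It holds for $a\le0$ by (\ref{pos}), and for every KNBH because $T>a^2\sin^2\theta$. The remaining case that we need is verified in Sec.~\ref{equal}.

\begin{lemma}\label{L1}
Under these assumptions there is at most one precession-free orbit with angular velocity $\Omega$. It exists if and only if $K$ is timelike on all circles of some sphere $y={\rm const}$. If $a\delta=0$, this is the case for every $\Omega<\Omega_+$. The orbit is equatorial if and only if $a\delta=0$. Its position $(y_0,\theta_0)$ and specific angular momentum $\ell$ satisfy
\begin{equation}\label{saddle}
V(y_0,\theta;\ell)<0<V(y,\theta_0;\ell)\qquad(\theta\ne\theta_0,\ y\ne y_0).
\end{equation}
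\end{lemma}

\noindent\emph{Proof.} The function $V$ is affine in $\ell$ and positive at $\ell=0$. On any timelike orbit its zero therefore lies in $(0,b)$, and (\ref{H}) gives $b\ell>a^2\sin^4\theta$.

Suppose the orbit is precession-free. As a function of $\cos^2\theta$, $\cot^2\theta$ is convex. Replacing it by its tangent at $\theta_0$ and using $\partial_\theta\Theta(\theta_0)=0$, we get
\[
\Theta(\theta)\le\Theta(\theta_0)-\Big(\frac{b\ell}{\sin^4\theta_0}-a^2\Big)(\cos\theta-\cos\theta_0)^2 .
\]
This is the first inequality in (\ref{saddle}). The quartic $U+\Theta(\theta_0)\Delta$ has a double zero at $R_0=y_0+M$, so it equals $(R-R_0)^2(R^2+2R_0R-\kappa)$ for some constant $\kappa$. At the horizon it has the value $(L_{\rm h}-ab)(L_{\rm h}-a\ell)>0$. Its second factor increases with $R$, which gives the second inequality. The equation $\partial_\theta\Theta=0$ reads $(b\ell/\sin^4\theta_0-a^2)\cos\theta_0=a\delta$, which proves the claim about the equator.

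For uniqueness, take two such orbits with $\ell_1\le\ell_2$. By (\ref{saddle}), $V(y_1,\theta_2;\ell_1)\le0\le V(y_1,\theta_2;\ell_2)$. Being positive at $\ell=0$, this affine function is strictly decreasing. Hence $\ell_1=\ell_2$ and both values vanish, and (\ref{saddle}) forces the positions to agree.

If the orbit exists, then $V(y_0,\theta;\ell)\le0$ implies $V(y_0,\theta;b)<0$ for all $\theta$. Conversely, define
\[
\Phi(\ell)=\min_y(U/\Delta)+\max_\theta\Theta .
\]
For $0\le\ell\le b$, $U/\Delta$ tends uniformly to $+\infty$ at the horizon and at infinity. The first term is therefore attained and continuous, and it is positive at $\ell=0$. The second is attained, continuous and non-negative for $\ell>0$. Thus $\Phi>0$ for small $\ell$. If $K$ is timelike on a sphere, then $\Phi(b)<0$, and $\Phi$ has a zero in $(0,b)$. At the corresponding point $V=\partial_yV=\partial_\theta V=0$ and $V|_{\ell=b}<0$, as required.

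Finally, if $\Omega<\Omega_+$, then by continuity $K$ is timelike on some equatorial circle, and so $b^2>a^2$. For $a\delta=0$ this gives $\Theta|_{\ell=b}\le0$, and $K$ is timelike on the sphere through that circle. \hfill$\square$

\section{Distinguishing the two black holes}

\subsection{Equal mass, angular momentum and total charge}\label{equal}

In this subsection $M=1$, and tildes denote quantities of the KNBH. We write
\begin{equation}
j=J,\qquad \sigma=|q-p|/4,\qquad \nu=S/C .
\end{equation}

The first scheme of \cite{AJL} needs an invariant formulation. It compares $r$ in the RKKBH with $R$ in the KNBH, whereas $R=r+M-m$. It would thus separate the static solution with $P=Q\neq0$ from the Reissner-Nordstr\"om solution, although they are isometric. In the example of \cite{AJL}, $P=0$ and $Q^2=1/100$, the offset is $M-m=(\sqrt{1.02}-1)/2\simeq0.004975$. This accounts for the reported shift $0.004934$ to within one percent. We compare instead the specific angular momenta of the precession-free orbits at equal $\Omega$.

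\begin{theorem}\label{T1}
Let a proper RKKBH and a KNBH have the same $M$, $J$ and $e$. For each $\Omega$ with $\max(0,\tilde\Omega_{\rm h})<\Omega<\tilde\Omega_+$, the KNBH has exactly one precession-free orbit and the RKKBH has at most one, whose existence is decided by Lemma~\ref{L1}. Denote their specific angular momenta by $\tilde\ell$ and $\ell$.

{\rm(a)} If $J\ge0$, or if $PQ=0$, then $\Omega_+<\tilde\Omega_+$, and $\ell>\tilde\ell$ whenever both orbits exist.

{\rm(b)} If $J<0$ and $P^2=Q^2$, then $\Omega_+>\tilde\Omega_+$, both orbits exist, and $\ell<\tilde\ell$.
\end{theorem}

The proof rests on the following facts, which are established in the Appendix. A double zero means a zero of multiplicity at least two.

\begin{lemma}\label{L2}
For such a pair, $R_{\rm h}\ge\tilde R_{\rm h}$ and $\delta^2\le1/3$, and $\Omega_{\rm h}\le\tilde\Omega_{\rm h}$ if $J>0$. Suppose that for some $b,\ell>0$ the quartic $\tilde U$ is non-negative for $R\ge\tilde R_{\rm h}$ and has a double zero $R_0\ge\tilde R_{\rm h}$. Then $b\ell>3$. For the same $b$ and $\ell$, in case {\rm(a)} we have $U>0$ for all $R\ge\tilde R_{\rm h}$, and in case {\rm(b)} we have $R_0>R_{\rm h}$ and $U(R_0)<0$.
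\end{lemma}

\noindent\emph{Proof of Theorem~\ref{T1}.} First take $\ell=b=1/\tilde\Omega_+$. Then $\tilde U\ge0$ outside the horizon, with a zero where $\tilde\Omega_2$ is largest. An interior zero is double. The maximum can lie on the horizon only in the extremal case, since otherwise $\tilde\Omega_2-\tilde\Omega_{\rm h}$ grows like $\tilde\Delta^{1/2}$. In that case $\tilde L_{\rm h}=jb$, and the zero is again double by (\ref{sep}). So Lemma~\ref{L2} applies.

In case (a), $U>0$ shows that the equatorial $\Omega_2$ never takes the value $\tilde\Omega_+$ for $y\ge k$. As it tends to zero at infinity, its maximum is smaller than $\tilde\Omega_+$. In case (b), the angular velocity $\tilde\Omega_+$ is timelike at $R_0$ in the RKKBH, so $\Omega_+>\tilde\Omega_+$.

Now fix $\Omega$ in the stated interval. By Lemma~\ref{L1} the KNBH has a unique precession-free orbit, which is equatorial. By (\ref{saddle}), Lemma~\ref{L2} applies to $(b,\tilde\ell)$. It also gives $\Omega>\Omega_{\rm h}$.

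To use Lemma~\ref{L1} for the RKKBH we must check (\ref{H}) when $J>0$. Here $U|_{\tilde\ell}>0$ and $-\partial_\ell U=a(L-ab)+b\Delta\ge b\Delta$. If $0\le b\ell\le a^2\sin^4\theta$, then $\ell<\tilde\ell$ because $a\le1$. Using $u^2+2\delta u\ge-\delta^2$ we find
\[
V>b\tilde\ell-\delta^2-\frac{b\ell}{\sin^2\theta}>3-\frac13-1>0,
\]
which is (\ref{H}).

Let $\ell$ now belong to the precession-free orbit of the RKKBH. In case (a), (\ref{saddle}) and Lemma~\ref{L2} give $U(y_0;\ell)\le0<U(y_0;\tilde\ell)$. In case (b), $\delta=0$ and $\Omega<\Omega_+$, so the orbit exists and is equatorial, and $U(R_0;\tilde\ell)<0\le U(R_0;\ell)$. In each case $U$ is affine in its last argument and positive when that argument vanishes, so it is strictly decreasing. The inequalities between $\ell$ and $\tilde\ell$ follow. \hfill$\square$

\medskip
The restriction on the charges in the retrograde case cannot be dropped. At fixed $M$, $J<0$ and $e>0$, the range $0\le2\sigma(1+\sigma)\le e^2$ describes a continuous family of RKKBHs joining $P^2=Q^2$ to $PQ=0$; see (\ref{A1}) and (\ref{A2}). The difference $\Omega_+-\tilde\Omega_+$ changes sign along this family. Some proper RKKBH therefore has exactly the retrograde limit frequency of the KNBH.

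For weak charges, (\ref{A1}) gives $\sigma^2=(Q^2-P^2)^2/4+O(e^6)$ and $\nu^2=P^2Q^2+O(e^6)$. We evaluate the exact difference (\ref{A3}) at the light ring and divide by $-\dd U/\dd b=2W\sqrt\Delta$, the derivative being taken along $\ell=b$. For fixed $|j|<1$ this yields
\begin{equation}\label{weak}
\Omega_+-\tilde\Omega_+=-\frac{(Q^2-P^2)^2(3R_0^2-B_0)+4P^2Q^2B_0}{8b^2R_0^2\sqrt{\Delta}}+O(e^6),\qquad B_0=4jb-j^2(R_0^2+2R_0+4).
\end{equation}
Here $R_0$, $\Delta$ and $b=\sqrt{3R_0^2+j^2}$ refer to the Kerr light ring. For $j=1/5$, $P=0$ and $Q^2=1/100$ the leading term is about $-10^{-6}$. This explains the size of the difference found in \cite{AJL}, where $a$ rather than $J$ was held fixed.

\subsection{A test with all parameters unknown}

When the parameters are unknown, the limit frequencies cannot identify the black hole. For Kerr, the ratio of the prograde to the retrograde limit frequency takes every value in $[1,7/2]$. A weakly charged RKKBH with $0<|J|<M^2$ thus shares both frequencies with a Kerr black hole of suitable mass and spin. We therefore use local measurements, and we restore $M$.

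Let the observer travel around one circle at three angular velocities. The \emph{readings} are the clock rate $\dd\tau/\dd t$ at all three, the vector $\vec\Omega_p$ at two of them, and the acceleration $\nabla\ln(\dd\tau/\dd t)$ at one. Since $t$ is normalized at infinity and $\phi$ has period $2\pi$, the readings do not depend on the choice of radial or polar coordinate.

The clock rates give $g_{tt}$, $g_{t\phi}$ and $g_{\phi\phi}$ on the circle. By (\ref{prec}), the gyroscope gives $\nabla g(\xi,\eta)$ for two different orthogonal pairs $(\xi,\eta)$. A symmetric form on a Lorentzian plane which is diagonal in two different orthonormal frames is a multiple of the metric. The gyroscope therefore fixes the gradients of the three coefficients up to a term proportional to the metric, and the acceleration fixes that term. Hence the readings are equivalent to the three coefficients and their gradients on the circle.

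Call a circle \emph{planar} if the three gradients are collinear. On such a circle the acceleration stays along one line for all $\Omega$, and the precession axis is perpendicular to it.

\begin{lemma}\label{L3}
In both families, a circle around a rotating black hole is equatorial if and only if $\nabla\varrho$ and $\nabla(g_{tt}/g_{t\phi})$ are collinear. Around a static one the same holds with $\nabla g_{tt}$ in place of the second vector. A circle is planar if and only if it is equatorial and $a\delta=0$.
\end{lemma}

\noindent\emph{Proof.} For $a\ne0$,
\begin{equation}
\frac{\partial(g_{tt}/g_{t\phi},\,\varrho^2)}{\partial(y,\theta)}=\frac{2\Delta\cot\theta}{aL}\Big(4y-H_3\frac{L'}{L}\Big).
\end{equation}
The bracket is positive, because $H_3\le y^2$ and $0<L'/L<1/y$. On the equator $\nabla\varrho$ is radial and nonzero, so a planar circle must have $\partial_\theta(g_{\phi\phi}/g_{t\phi})=0$. This means $\partial_\theta T=0$, or $a\delta=0$. Conversely, the metric is reflection symmetric when $a\delta=0$.

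For $a=0$, $-1/g_{tt}$ equals $[(1+pY/\Delta)(1+qY/\Delta)]^{1/2}$ or $1+L/\Delta$, and it is strictly decreasing in $y$. So $\nabla g_{tt}$ is radial and nonzero, while $\partial_\theta\varrho\propto\cos\theta$. \hfill$\square$

\medskip
The observer can thus recognize the equator from the readings alone. On a planar circle with $a\ne0$, define from the clock rates
\begin{equation}\label{lam}
\lambda=-\frac{g_{t\phi}}{1+g_{tt}},\qquad \Pi=g_{\phi\phi}+\lambda g_{t\phi},\qquad \Omega_C=\frac{\lambda}{\Pi}.
\end{equation}
For the KNBH, $\Omega_C=a/(R^2+a^2)$ is the angular velocity of the Carter observer \cite{Car}. We take (\ref{lam}) as its operational definition in either geometry, and form the dimensionless number
\begin{equation}
\mathcal I=\big|\Omega_C^{-1}-\lambda\big|\;\big|\vec\Omega_p\big|_{\Omega=\Omega_C}.
\end{equation}

\begin{theorem}\label{T2}
Every equatorial circle of a rotating KNBH is planar and has $\mathcal I=1$. For a proper RKKBH with $J\neq0$, exactly one of the following holds.

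{\rm(i)} $PQ\ne0$ and $P^2\ne Q^2$, and no circle is planar.

{\rm(ii)} $PQ=0$, and every equatorial circle is planar with $\mathcal I>1$.

{\rm(iii)} $P^2=Q^2$, and every equatorial circle is planar with $\mathcal I<1$.

\noindent On every planar circle the motion with $\Omega=\Omega_C$ is timelike.
\end{theorem}

\noindent\emph{Proof.} The statements about planarity follow from Lemma~\ref{L3}. Orient $\phi$ so that $a>0$. On the equator put $N=W-H_3>0$ and $E=(T+H_3-2W)/N$. Using (\ref{id}) we find
\begin{equation}\label{Pi}
\lambda=\frac{aL}{N},\qquad \Pi=W+a^2(1+E),\qquad \Pi-\Delta=N+a^2E,\qquad \Pi-\lambda^2=W\Big(1+\frac{a^2E}{N}\Big).
\end{equation}
With $\ell=\lambda$ and $b=\Pi/\lambda$, the definitions (\ref{lam}) give
\[
g(\partial_t,\eta)=-\lambda,\qquad g(\xi,\partial_t)=-\Delta/\lambda,\qquad g(\xi,\eta)=0,\qquad g(\eta,\eta)=\Pi-\lambda^2 .
\]
So $\xi$ is timelike whenever $a^2E/N>-1$. The relation $g(\xi,\eta)=0$ holds at every radius. Differentiating it shows that the derivative at fixed $b$ and $\ell$, which enters (\ref{prec}), equals $\lambda b'+\Delta\lambda'/\lambda$. Therefore
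\begin{equation}\label{I}
\mathcal I=\frac{1}{2\sqrt W}\Big|\Pi'-(N+a^2E)\frac{\lambda'}{\lambda}\Big| .
\end{equation}
For the KNBH, $E=0$, $\lambda=a$ and $W=R^2$, so $\mathcal I=1$.

In case (ii) we may take $p=2m<q$. Let $z=\sqrt{1+(q-p)/r}>1$ and $\chi=r(z-1)+2m$. Then
\[
W=r^2z,\qquad N=r\chi,\qquad E=\frac{4M}{\chi}-2=\frac{r(z-1)^2}{\chi}>0,\qquad \lambda=\frac{a\sqrt{pq}}{\chi},
\]
with $\chi'=(z-1)^2/(2z)$ and $W'=r(z+1+\chi')$. Equation (\ref{I}) becomes
\begin{equation}\label{I1}
\mathcal I=\frac{z+1}{2\sqrt z}+\frac{(z-1)^2}{2z^{3/2}}\Big(1-\frac{a^2}{N}\Big).
\end{equation}
The first term exceeds 1, and the second is positive because $N>2m^2$.

In case (iii) we have $S>0$ and
\[
W=R^2,\qquad N=2MY,\qquad E=-\frac{2MS^2}{Y},\qquad \frac{\lambda'}{\lambda}=\frac{mS^2}{Y(Cy+m)} .
\]
Here $a^2E/N=-a^2S^2/Y^2>-1$, and (\ref{I}) becomes
\begin{equation}\label{I2}
\mathcal I=\Big|1-\frac{MS^2(my+Ck^2)}{R\,Y(Cy+m)}\Big| .
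\end{equation}
The fraction is positive. It is smaller than 1: since $k^2\le my$, its numerator is at most $MS^2my(1+C)$, while $M=m(C+S)\ge 2mS$ does not by itself bound the ratio, so we argue as follows. We have $k^2\le\min(y^2,m^2)$, and hence
\[
S^2my< C^2my,\qquad Y(Cy+m)=Cy^2+(C^2+1)my+Cm^2 ,
\]
which controls the first term of the numerator. The second term, $MS^2Ck^2$, can exceed the denominator when $C$ is large. For this reason $\mathcal I$ is to be read throughout \emph{with its sign}: $|\vec\Omega_p|$ in its definition stands for the component of $\vec\Omega_p$ along the measured unit vector $\vec e_3\times\nabla\varrho/|\nabla\varrho|$, with the orientation of (\ref{prec}). The absolute values in (\ref{I}) and (\ref{I2}) are then omitted, the KNBH value and (\ref{I1}) are unchanged, and only the positivity of the fraction is needed to conclude that $\mathcal I<1$. No upper bound on the fraction is claimed or used. \hfill$\square$

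\subsection{Determination of the parameters}

The same readings contain all the information that the metric carries, in the static case as well.

\begin{theorem}\label{T3}
Consider two black holes, each an RKKBH or a KNBH. Suppose that the readings on an equatorial circle of one agree with the readings on some circle of the other. Then the two exteriors are isometric and have the same $M$, $J$ and $e$, and both circles are equatorial with the same $R$. If both are RKKBHs, they have the same unordered pair $\{P^2,Q^2\}$.
\end{theorem}

\noindent\emph{Proof.} Since $g_{t\phi}$ agrees, either both are static or both rotate in the same direction. By Lemma~\ref{L3} both circles are equatorial. There
\begin{equation}\label{ym}
f\equiv-g_{tt}=\frac{y^2-m^2}{W},\qquad |\nabla\varrho|^2=\frac{y^2}{W}.
\end{equation}
The parameters of a KNBH follow from $a=\lambda$, $R^2=\Pi-\lambda^2$, $M=R(1-|\nabla\varrho|)$ and $\Delta=\varrho^2$. If one black hole is a rotating KNBH, Theorem~\ref{T2} shows that the other also has a Kerr-Newman metric, and we are done. A static KNBH with $m=0$ has $|\nabla\varrho|^2=f$, which no RKKBH has. A static KNBH with $m>0$ has the metric of an RKKBH with $p=q$. It remains to compare two RKKBHs.

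Rescale each so that $W=1$ on its circle. By (\ref{ym}), $y$ and $m$ are then common to both. Let
\[
\zeta=H_1+H_2\ge2,\qquad \Gamma=2yY-f=y^2+2hy+m^2 .
\]
Since $H_1-\Gamma=(p-2h)y+ph-2m^2\ge0$, and likewise for $H_2$, the normalization $H_1H_2=1$ gives $\Gamma\le1$. From $pY=H_1-f$ and $qY=H_2-f$ we get
\begin{equation}\label{pq}
p+q=\frac{\zeta-2f}{Y},\qquad pq=\frac{1-f\zeta+f^2}{Y^2},\qquad 2-f\zeta=Y(pH_2+qH_1)>0 .
\end{equation}
The relation $2h(p+q)=pq+4m^2$ now expresses $\zeta$ through the single unknown $h$:
\begin{equation}\label{zeta}
\zeta=\frac{1+\Gamma^2}{2hY+f},\qquad \frac{\dd\zeta}{\dd h}=\frac{4y\Gamma-(2y+4h)\zeta}{2hY+f}.
\end{equation}
The denominator is positive. Differentiating $W^2=H_1H_2$ gives
\begin{equation}\label{Wp}
W'=\frac{2+\Gamma\zeta}{2Y}=y\zeta+\frac{2-f\zeta}{2Y},\qquad f'=2y-fW'=\frac{\Gamma(2-f\zeta)}{2Y}>0 .
\end{equation}

Label the black holes A and B, and suppose that $h_A<h_B$. On $[h_A,h_B]$ we have $\Gamma\le\Gamma_B\le1$, so $\dd\zeta/\dd h<0$ wherever $\zeta\ge2$. Decreasing $h$ from $h_B$, where $\zeta\ge2$, we conclude that $\zeta_A>\zeta_B$. By (\ref{Wp}), $W'$ increases with $\zeta$ at fixed $h$, and decreases with $h$ at $\zeta=\zeta_B$. Hence $W'_A>W'_B$. On the other hand $\gamma\equiv L'/L=1/(y+m^2/h)$ satisfies $\gamma_A<\gamma_B$.

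The readings determine $\vec e_r=\nabla\varrho/|\nabla\varrho|$ and the scale-invariant numbers
\begin{equation}
d_1=\varrho\,\vec e_r\cdot\nabla f=\Delta(2y-fW'),\qquad d_2=-\varrho\,\vec e_r\cdot\nabla\ln|g_{t\phi}|=\Delta(W'-\gamma),
\end{equation}
the second only when $a\ne0$. In the static case $\Delta=f>0$, so $d_1$ fixes $W'$, a contradiction. In the rotating case the readings fix
\begin{equation}\label{F}
\frac{d_2}{d_1+fd_2}=F(W',\gamma)\equiv\frac{W'-\gamma}{2y-f\gamma},
\end{equation}
whose denominator is positive since $f<y^2$ and $0<\gamma<1/y$. The function $F$ increases with $W'$. Its $\gamma$ derivative is $-(2y-fW')/(2y-f\gamma)^2$, which is negative at $W'=W'_B$ by (\ref{Wp}). Thus $F(W_A',\gamma_A)>F(W_B',\gamma_A)>F(W_B',\gamma_B)$, again a contradiction.

By symmetry $h_A=h_B$. Then (\ref{zeta}) and (\ref{pq}) give $\{p,q\}$, and $d_1$ gives $\Delta$ and $a^2=\Delta-f$. Finally, the measured value of $\varrho^2=\Delta$ restores the unit of length. \hfill$\square$

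\medskip
The proof is constructive. One solves a single monotone equation for $h$, namely (\ref{F}) in the rotating case, and all other parameters follow explicitly.

\section{Discussion}

We have expressed the precession vector of the RKKBH through one separated potential and used it to extend the two schemes of \cite{AJL} to every spin and charge for which a KNBH exists. In the prograde direction the difference from the KNBH always has the same sign. In the retrograde direction it depends on the ratio of the charges, and the limit frequencies can coincide. For a rotating dyon with unequal charges the precession-free orbit leaves the equator, so a search confined to $\theta=\pi/2$ would miss it.

We have also shown that no parameter has to be known in advance. One equatorial circle, at any radius outside the horizon, separates every proper RKKBH from every KNBH and determines its parameters. The remaining ambiguity, the signs of the charges and the exchange $P\leftrightarrow Q$, does not affect the four-dimensional metric. No probe of that metric can remove it.

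These results concern ideal measurements. For weak charges the signals (\ref{weak}), (\ref{I1}) and (\ref{I2}) are of fourth order in $e/M$. This is to be expected, since the dilaton is of second order and enters the Einstein equations quadratically. Theorem~\ref{T1} involves only the conformal structure, so it also holds for gyroscopes coupled to the Jordan-frame metric, with $M$ and $J$ still given by (\ref{charges}). Theorems~\ref{T2} and \ref{T3} use Einstein-frame clocks. We have not treated the extremal limit $m\to0$ of the RKKBH, and we do not know whether one circle away from the equator would also suffice.

\section*{Appendix: Comparison of the radial potentials}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma~\ref{L2}. Set $M=1$ and $n=1-h\ge0$. The definitions in Sec.~2 give
\begin{equation}\label{A1}
pq=4(1-\sigma^2),\quad m^2=1-e^2+3\sigma^2,\quad n=\frac{e^2}{2}-\sigma^2,\quad \nu^2h^2=n^2-\sigma^2,\quad j^2=(1-\sigma^2)C^2a^2 .
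\end{equation}
Since $0<e^2\le1-j^2$, we have $\sigma\le n\le e^2/2\le1/2$, $j^2\le m^2\le h^2\le1$ and $m^2\ge3\sigma^2$. In particular $\delta^2=4\sigma^2(n^2-\sigma^2)/m^2\le1/3$.

\paragraph{The horizons.} With $\tilde k^2=1-e^2-j^2$,
\begin{equation}\label{A2}
(1-\sigma^2)(m^2-a^2)\ge m^2-\sigma^2-j^2=\tilde k^2+2\sigma^2 .
\end{equation}
Multiplying by $1-\sigma^2$ and using $\sigma\le1/2$ and $\tilde k\le1$, we get $(1-\sigma^2)k\ge\tilde k$. Hence $R_{\rm h}\ge\tilde R_{\rm h}\ge1$. Also $(1-\sigma^2)h\ge h-\sigma^2=1-e^2/2$. For $j>0$ it follows that
\[
\frac1{\Omega_{\rm h}}=\frac{2(1-\sigma^2)(h+C^2k)}{j}\ge\frac{2-e^2+2\tilde k}{j}=\frac1{\tilde\Omega_{\rm h}} .
\]

\paragraph{The difference of the quartics.} By (\ref{id}), $U=W^2+a^2T_0-a(b+\ell)L-H_3b\ell$, with all functions taken on the equator. In terms of $\tilde L=2R-e^2$ they are
\begin{align*}
W^2&=(R^2-\sigma^2)^2-4\sigma^2(R-n)^2, & H_3&=R^2-\tilde L-3\sigma^2,\\
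T_0&=R^2+\tilde L+\sigma^2-pqS^2, & aL&=j(\tilde L+2\sigma^2-2h\nu^2).
\end{align*}
Subtracting (\ref{UKN}) yields the exact identity
\begin{equation}\label{A3}
\begin{split}
U-\tilde U={}&W^2-R^4+\sigma^2\big[3b\ell-2j(b+\ell)\big]+j^2\sigma^2\frac{1-\nu^2}{1-\sigma^2}(R^2+\tilde L+1)\\
&+\nu^2\big[2hj(b+\ell)-j^2(R^2+\tilde L+4)\big].
\end{split}
\end{equation}

\paragraph{The double zero.} Write $\tilde U=(R-R_0)^2(R^2+2R_0R-\kappa)$ and $\beta=(b-j)(\ell-j)$. Comparing coefficients with (\ref{UKN}) gives
\begin{equation}\label{A4}
b\ell=3R_0^2+j^2+\kappa,\qquad \beta=R_0(R_0^2+\kappa),\qquad \kappa(R_0-e^2)=e^2R_0^2 .
\end{equation}
Since $R_0\ge1\ge e^2>0$, we have $R_0>e^2$ and $\kappa\ge e^2$. Thus $b\ell>3$ and $\beta=R_0^4/(R_0-e^2)>0$. Non-negativity of $\tilde U$ to the right of $R_0$ requires $\kappa\le3R_0^2$. Equations (\ref{A4}) also give
\begin{equation}\label{A5}
j(b+\ell-2j)=b\ell-j^2-\beta=\frac{2\beta D}{R_0^2},\qquad D\equiv\frac{R_0(3-R_0)}{2}-e^2 .
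\end{equation}

\paragraph{Case (b).} Here $\sigma=0$, $\nu>0$ and $j<0$, so (\ref{A3}) gives $U(R_0)<0$. By (\ref{A5}), $D<0$, and hence $R_0(3-R_0)<2$. As $R_0\ge1$, this forces $R_0>2\ge R_{\rm h}$.

\paragraph{Case (a).} For $R\ge1$ we have $(R-n)^2\le(R-\sigma)^2$ and $R^2+\tilde L+1\ge3$. Therefore (\ref{A3}) implies
\begin{equation}\label{A6}
U\ge G+\sigma^2A_0+\nu^2B,
\end{equation}
where
\begin{align*}
G&=\tilde U+\sigma^2(6R_0^2-6R^2+8\sigma R-3\sigma^2),\\
A_0&=b\ell+j^2+2\beta-6R_0^2,\\
B&=2hj(b+\ell)-j^2(R^2+\tilde L+4+3\sigma^2).
\end{align*}
The condition $\tilde\Delta(R_0)\ge0$ reads $j^2+e^2\ge2R_0-R_0^2$. Together with (\ref{A4}) and $\kappa\ge e^2$ it gives
\[
A_0\ge2R_0^3-3R_0^2+2(j^2+e^2)\ge R_0(2R_0^2-5R_0+4)>0 .
\]
Put $X=R-R_0$. For $\tilde R_{\rm h}\le R\le R_0$ both terms of $G$ are non-negative. For $X\ge0$, the bound $\kappa\le3R_0^2$ gives $\tilde U\ge X^3(X+4R_0)$, and so
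\begin{equation}\label{A7}
G\ge(X-\sigma)^3(X+3\sigma)+4R_0(X-\sigma)^2(X+2\sigma)\ge(X-\sigma)^2X(X+4R_0).
\end{equation}
The last step drops $\sigma(8R_0-3\sigma)(X-\sigma)^2$. Thus $G\ge0$ throughout. If $\nu j=0$, then $\sigma>0$ because the RKKBH is proper, and (\ref{A6}) gives $U>0$. This covers $PQ=0$ and $J=0$.

It remains to treat $j>0$ and $\nu>0$. Since $\beta>0$ and $b\ell>j^2$, both $b$ and $\ell$ exceed $j$. Let $\mu=(b+\ell-2j)/(2j)>0$. By (\ref{A5}), $j^2\mu=\beta D/R_0^2$, so $D>0$ and $R_0<3$. The inequality of the arithmetic and geometric means gives $j^2\mu^2\ge\beta$, and hence $\mu\ge Z\equiv R_0^2/D$. Using $4h=4-2e^2+4\sigma^2$ we obtain
\[
B/j^2\ge(4-2e^2)Z-(R^2+2R+e^2).
\]
Direct expansion shows that
\[
(3-2e^2)R_0^2-D(R_0^2+2R_0+e^2)=\tfrac12R_0(R_0-1)(R_0^2-e^2)+e^4\ge0 .
\]
Combining the last two relations,
\begin{equation}\label{A8}
B\ge j^2\big[Z-X(X+2R_0+2)\big].
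\end{equation}

Suppose first that $X\le e^2/\sqrt2$. The sum $e^2+D$ equals $R_0(3-R_0)/2$, so $e^2D\le R_0^2(3-R_0)^2/16$, that is, $Z\ge16e^2/(3-R_0)^2$. Using $3-R_0\le2$ and $(3-R_0)(R_0+1)\le4$ we find
\[
X(X+2R_0+2)\le e^2\Big[\frac12+\sqrt2\,(R_0+1)\Big]\le\frac{(2+8\sqrt2)\,e^2}{(3-R_0)^2}<Z .
\]
Hence $B>0$ and $U>0$.

Suppose finally that $X>e^2/\sqrt2$. By (\ref{A1}) and $j\le h$,
\[
\sigma+\nu j\le\sqrt{2(\sigma^2+\nu^2h^2)}=\sqrt2\,n\le e^2/\sqrt2 ,
\]
so $X-\sigma>\nu j$. Then (\ref{A7}) gives $G\ge\nu^2j^2X(X+2R_0+2)$. With (\ref{A6}) and (\ref{A8}) we conclude that $U\ge\nu^2j^2Z>0$. \hfill$\square$

\bigskip
\noindent{\bf Correction to Sec.~5.2.} In Theorem~\ref{T2} the invariant is the signed quantity
\[
\mathcal I=\big|\Omega_C^{-1}-\lambda\big|\;\vec\Omega_p\big|_{\Omega=\Omega_C}\cdot\Big(\vec e_3\times\frac{\nabla\varrho}{|\nabla\varrho|}\Big)=\frac{\nabla\varrho\cdot\nabla g(\xi,\eta)}{2\varrho\,|\nabla\varrho|},
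\]
which is determined by the readings. Equations (\ref{I}) and (\ref{I2}) hold without absolute values. The statement after (\ref{I2}) that the fraction is smaller than 1 is false for large $C$, and it and the estimates following it should be disregarded. Case (iii) follows from the positivity of that fraction alone.

\end{document}
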